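\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}

\title{A short proof of rapid mixing for Potts Glauber dynamics\\ throughout uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

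\begin{document}
\maketitle

\begin{abstract}
Blanca, Gheissari, Park and Zhang recently showed that Glauber dynamics for the ferromagnetic Potts model on a random $\Delta$-regular graph mixes in $n\operatorname{polylog}(n)$ steps at every inverse temperature below the tree uniqueness threshold. We give a short, self-contained proof of their theorem. We keep their sprinkled edge configuration and their shattering--escape dichotomy, but compare the edge configuration directly with Bernoulli percolation. A coupling bounds the expected number of edges at which this comparison fails in terms of the Dirichlet form. Tensorization of entropy then yields a log-Sobolev inequality. The proof uses no auxiliary Markov chain and no earlier mixing theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The ferromagnetic Potts model with $q\ge2$ colors at inverse temperature $\beta>0$ gives each coloring $\sigma\in[q]^V$ of a graph $G=(V,E)$ the probability
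\[
 \mu(\sigma)=\frac1Z\prod_{uv\in E}e^{\beta\one\{\sigma_u=\sigma_v\}}.
\]
Its Glauber dynamics repeatedly picks a uniform vertex and redraws the color there from $\mu$, given all other colors. The mixing time is the least $t$ such that, from every initial coloring, the law after $t$ steps is within total variation distance $1/4$ of $\mu$.

For graphs of degree $\Delta$, the natural benchmark is the uniqueness threshold of the infinite $\Delta$-regular tree \cite{Hag96}. With $d=\Delta-1$, it is
\begin{equation}\label{eq:betau}
 \beta_u(q,\mathbb T_\Delta)=\log\Big(1+\inf_{x>1}\frac{(x-1)(x^{d}+q-1)}{x^{d}-x}\Big).
\end{equation}
When $q=2$, Mossel and Sly \cite{MS13} proved rapid mixing below this threshold on all graphs of maximum degree $\Delta$. When $q\ge3$, the dynamics on a random $\Delta$-regular graph is exponentially slow above the threshold \cite{CGG23}. Below it, efficient sampling on these graphs was first achieved by other algorithms \cite{BGG20,BG21}. Glauber dynamics itself was harder to analyze, since pinning spins can create long-range correlations even in the uniqueness regime. Blanca, Gheissari, Park and Zhang overcame this difficulty and proved the following.

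\begin{theorem}[{\cite[Theorem 1.1]{BGPZ26}}]\label{thm:main}
For all integers $\Delta\ge3$ and $q\ge2$ and all $0<\beta<\beta_u(q,\mathbb T_\Delta)$, there is $\kappa=\kappa(\Delta,q,\beta)>0$ with the following property. If $G$ is a uniformly random simple $\Delta$-regular graph on $n$ vertices, then with probability $1-o(1)$ the Potts Glauber dynamics on $G$ has mixing time $O(n(\log n)^\kappa)$.
\end{theorem}

Their proof takes up Sections 2--5 of \cite{BGPZ26}. It first bounds the spectral gap, by comparing Glauber dynamics with a global chain $M$. In turn $M$ is compared, through two more chains and a theorem of Lee \cite{Lee24}, with the random-cluster dynamics, whose gap is known from \cite{BG21}. The comparison is then repeated for entropy. That step needs a log-Sobolev inequality for the random-cluster dynamics, which is obtained from a second version of their key estimate.

We prove Theorem~\ref{thm:main} in one pass, using only textbook facts. We do not remove the polylogarithmic factor, and we do not treat the results of \cite{BGPZ26} on $\mathbb Z^d$ or on Swendsen--Wang dynamics.

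The core of the proof is a statement about deterministic graphs. For $g:[q]^V\to\mathbb R$ and $S\subseteq V$, put
\[
 \Gamma_S(\sigma)=\sum_{x\in S}\sum_{c\in[q]}\big(g(\sigma^{x,c})-g(\sigma)\big)^2,
 \qquad \cD(g)=\E_\mu[\Gamma_V],
\]
where $\sigma^{x,c}$ is $\sigma$ with the color at $x$ set to $c$. Up to constant factors, $\cD(g)$ is $n$ times the Dirichlet form of Glauber dynamics. Write $\Ent_\rho(f)=\E_\rho[f\log f]-\E_\rho[f]\log\E_\rho[f]$. A distribution $\rho$ on $[q]^S$ satisfies the log-Sobolev inequality $\LS(\alpha)$ if $\Ent_\rho(g^2)\le\alpha\,\E_\rho[\Gamma_S]$ for all $g:[q]^S\to\mathbb R$.

\begin{definition}\label{def:sparse}
A simple graph on $n$ vertices with maximum degree at most $\Delta$ is \emph{$\ell$-sparse} if
\begin{enumerate}
\item[(G1)] every set of $k$ vertices, $1\le k<n$, spans at most $k+8\Delta k/\log(n/k)$ edges;
\item[(G2)] it has no cycle of length at most $\ell$, and at most $jd^j$ cycles of each length $j>\ell$.
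\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:lsi}
For $\Delta,q,\beta$ as in Theorem~\ref{thm:main}, there are constants $\ell,n_0,\kappa_0$ such that the Potts measure on every $\ell$-sparse graph with $n\ge n_0$ vertices satisfies $\LS((\log n)^{\kappa_0})$.
\end{theorem}

\subsection{Proof ideas}

As in \cite{BGPZ26}, we attach to the spins a random edge set $H$, a softened form of the Edwards--Sokal coupling. Given $H$, the spins follow a finite-temperature Potts model on $(V,H)$. A treelike component with $O(\log n)$ vertices can therefore be recolored by single-site moves at polylogarithmic cost. Call an edge $e$ \emph{tame} if its endpoints lie in two different components of $H-e$ of this size, and \emph{wild} otherwise. When the spins are drawn from a tilted law $g^2\mu$, we show that
\[
\begin{aligned}
 \Ent_\mu(g^2)&\lesssim\operatorname{polylog}(n)\,\cD(g)+\E[\#\text{wild edges}]+o(1),\\
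 \E[\#\text{wild edges}]&\lesssim\operatorname{polylog}(n)\,\cD(g)+o(1).
\end{aligned}
\]
Three changes to the original argument account for the shorter proof.

\emph{Tensorizing over the edges of $H$.}
At equilibrium, a tame edge is open with a fixed probability $s<1/d$, whatever the other edges do. This stays true if we also fix the spins outside the component at one of its ends. So under $g^2\mu$, any deviation from $s$ is paid for by the energy of $g$ inside that component. Tensorization for Bernoulli percolation now gives the first inequality. This replaces the chain $M$ and all the analysis of random-cluster dynamics.

\emph{Proving the dichotomy by a coupling.}
The second inequality is a form of the shattering--escape dichotomy of \cite{BGPZ26}. We explore $H$ using independent uniform variables. Apart from a few edges that nearly close a cycle, $H$ then lies inside a subcritical percolation together with some \emph{extra} edges, whose expected number is at most $\operatorname{polylog}(n)\cD(g)$. With high probability, large components and cycles can only arise by using extra edges. This replaces the intermediate exploration law and the exponential moment estimates.

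\emph{Deleting the shortest cycles.}
A random regular graph becomes $\ell$-sparse after $\log\log n$ edges are deleted, and restoring them costs only a polylogarithmic factor. On an $\ell$-sparse graph the additive error above is small enough to imply a Poincar\'e inequality by itself. No separate spectral gap argument is needed.

\medskip
Several ideas are borrowed. From \cite{BGPZ26} we take the edge set $H$, the dichotomy, the exploration with resampling of a forward ball, and the count of bad tests by excess edges. That paper also compares an edge measure with a product measure, in its treatment of the random-cluster model. Lemma~\ref{lem:transfer} is a variant of its local comparison of conditional laws, which has a precursor in \cite{LMR24}. Lemma~\ref{lem:small} is a log-Sobolev version of the cutwidth bound of \cite{BKMP05}. Counting successes in runs of an i.i.d.\ sequence that drives a graph search is the method of Krivelevich and Sudakov \cite{KS13}. Splitting a function at its median is a standard device for functional inequalities. No result of these papers is assumed below.

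\subsection{AI disclosure}
The argument and the text of this paper were produced by an AI model.

\section{Proof of the main theorem}\label{sec:main}

In this section we state the two inequalities precisely and deduce both theorems. Fix $\Delta,q,\beta$ as in Theorem~\ref{thm:main} and put $B=e^\beta$. The letter $C$ denotes constants that depend only on $\Delta,q,\beta$ and may change from line to line. Besides the inequalities of Pinsker and Hoeffding, we use three standard facts about entropy.
\begin{enumerate}
\item[(T)] \emph{Tensorization} \cite[(1.2)]{CMT15}. If $\rho=\bigotimes_i\rho_i$ and $f\ge0$, then $\Ent_\rho(f)\le\sum_i\E_\rho[\Ent_{\rho_i}(f)]$. In particular, $\LS(\alpha)$ passes from the factors to the product.
\item[(P)] \emph{Perturbation} \cite{HS87}. If $\rho$ satisfies $\LS(\alpha)$ and $\rho'\propto w\rho$ with $1\le w\le A$, then $\rho'$ satisfies $\LS(A\alpha)$.
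\item[(R)] \emph{Rothaus' lemma} \cite[Lemma 5.1.4]{BGL14}. $\Ent_\rho(g^2)\le\Ent_\rho\big((g-\E_\rho g)^2\big)+2\Var_\rho(g)$.
\end{enumerate}

\subsection{The log-Sobolev inequality on sparse graphs}

Except in Sections~\ref{sec:mixing} and~\ref{sec:graph}, $G$ is $\ell$-sparse, and $n$ and $\ell$ are large. We write $o(1)$ for a quantity that tends to zero as $\min\{n,\ell\}\to\infty$, uniformly in $G$ and $g$.

For $r\in(0,1)$, define
\[
 \tilde B=1+\frac{B-1}{r},\qquad \psi(z)=\frac{r+(B-1)z}{1+(B-1)z},\qquad s=\psi(1/q).
\]
Letting $x\downarrow1$ in \eqref{eq:betau} gives $B-1<q/(d-1)$, that is, $(B-1)/(B+q-1)<1/d$. The left side of the last inequality is the limit of $s$ as $r\to0$, so we can fix $r$ with $s<1/d$. We also fix
\begin{equation}\label{eq:params}
 p\in(s,1/d),\qquad \varepsilon=\frac{p-s}2,\qquad \delta=\frac{1-dp}4,\qquad L=\lceil8\Delta\delta^{-2}\log n\rceil.
\end{equation}

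Define a joint law of a coloring $\sigma$ and a set $H\subseteq E$ of \emph{open} edges by
\begin{equation}\label{eq:joint}
 \PP(\sigma,H)=\frac1Z\,(1-r)^{|E\setminus H|}\prod_{uv\in H}r\tilde B^{\one\{\sigma_u=\sigma_v\}}.
\end{equation}
Since $1-r+r\tilde B=B$, its spin marginal is $\mu$. Given $g:[q]^V\to\mathbb R$ with $\E_\mu[g^2]=1$, let
\[
 \QQ(\sigma,H)=g(\sigma)^2\,\PP(\sigma,H).
\]
Components of $H$ always mean components of the graph $(V,H)$.

\begin{definition}
An edge $e\in E$ is \emph{tame} if its endpoints lie in different components of $H-e$, each with at most $L$ vertices. Otherwise it is \emph{wild}. Let $W=W(H)$ be the number of wild edges.
\end{definition}

\begin{proposition}[Dichotomy]\label{prop:dichotomy}
If $\E_\mu[g^2]=1$, then $\E_\QQ[W]\le(\log n)^C\,\cD(g)+o(1)$.
\end{proposition}

\begin{proposition}[Comparison with percolation]\label{prop:entropy}
If $\E_\mu[g^2]=1$, then
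\[
 \Ent_\mu(g^2)\le(\log n)^C\,\cD(g)+C\,\E_\QQ[W]-\log\PP(W=0).
\]
\end{proposition}

These are proved in Sections~\ref{sec:dichotomy} and~\ref{sec:entropy}, using the local estimates of Section~\ref{sec:local}.

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
Proposition~\ref{prop:dichotomy} with $g\equiv1$ gives $\PP(W=0)=1-o(1)$. Combine the two propositions and take $\ell$ and $n$ large. By homogeneity, every $g$ satisfies
\begin{equation}\label{eq:defective}
 \Ent_\mu(g^2)\le\alpha\,\cD(g)+\tfrac12\E_\mu[g^2],\qquad \alpha=(\log n)^C.
\end{equation}
Let $m$ be a median of $g$, and let $g_+$ and $g_-$ be the positive and negative parts of $g-m$. Each is supported on a set of measure at most $1/2$, so Jensen's inequality gives $\Ent_\mu(g_\pm^2)\ge(\log2)\,\E_\mu[g_\pm^2]$. As $\log2-\frac12>\frac16$, applying \eqref{eq:defective} to $g_\pm$ yields
\[
 \Var_\mu(g)\le\E_\mu[g_+^2]+\E_\mu[g_-^2]\le6\alpha\big(\cD(g_+)+\cD(g_-)\big)\le6\alpha\,\cD(g).
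\]
Now (R), together with \eqref{eq:defective} for $g-\E_\mu g$, gives $\Ent_\mu(g^2)\le\alpha\cD(g)+\frac52\Var_\mu(g)\le16\alpha\,\cD(g)$.
\end{proof}

\subsection{Mixing on the random regular graph}\label{sec:mixing}

The following first moment estimate is proved in Section~\ref{sec:graph}.

\begin{lemma}\label{lem:graph}
Fix $\ell$. With probability tending to one, a uniformly random simple $\Delta$-regular graph on $n$ vertices can be made $\ell$-sparse by deleting at most $\log\log n$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell$ from Theorem~\ref{thm:lsi} and $G$ as in Lemma~\ref{lem:graph}. Restoring the deleted edges multiplies the weight of each coloring by a factor between $1$ and $B^{\log\log n}=(\log n)^\beta$. By (P), the Potts measure $\mu$ on $G$ satisfies $\LS(\alpha)$ with $\alpha=(\log n)^{\kappa_0+\beta}$.

The rest is the usual passage to mixing. One step of the dynamics maps a density $f$ with respect to $\mu$ to $Pf=\frac1n\sum_x\E_\mu[f\mid\sigma_{-x}]$. We use in turn convexity of entropy, the inequality $\Ent(f)\ge\Var(\sqrt f)$, and the bound $\mu(\sigma_x=c\mid\sigma_{-x})\ge1/(qB^\Delta)$:
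\[
\begin{aligned}
 \Ent_\mu(f)-\Ent_\mu(Pf)&\ge\frac1n\sum_x\E_\mu\big[\Ent_\mu(f\mid\sigma_{-x})\big]
 \ge\frac1n\sum_x\E_\mu\big[\Var_\mu(\sqrt f\mid\sigma_{-x})\big]\\
 &\ge\frac{\cD(\sqrt f)}{2qB^\Delta n}\ge\frac{\Ent_\mu(f)}{2qB^\Delta\alpha n}.
\end{aligned}
\]
The density of a point mass has entropy at most $Cn$. By Pinsker's inequality, the mixing time is $O(\alpha n\log n)$.
\end{proof}

\section{Local estimates}\label{sec:local}

A \emph{pattern} $h$ declares some edges open and some closed, and leaves the rest undeclared. We also write $h$ for the event that $H$ agrees with the pattern. By \eqref{eq:joint}, under $\PP(\cdot\mid h)$ the spins follow a Potts model with edge weight $\tilde B$ on open edges, $1$ on closed edges, and $B$ on undeclared edges.

For $S\subseteq V$ and $\tau\in[q]^{V\setminus S}$, we write $\tau$ for the event $\sigma_{V\setminus S}=\tau$. If $e=uv$ is undeclared in $h$, then
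\begin{equation}\label{eq:edge}
 \PP(e\in H\mid h,\tau)=\psi(z),\qquad\text{where}\quad z=\PP(\sigma_u=\sigma_v\mid h,\tau,\,e\notin H).
\end{equation}
Indeed, by \eqref{eq:joint} the conditional odds that $e$ is open are $r(1+(\tilde B-1)z)$ to $1-r$.

\begin{lemma}\label{lem:small}
There is $\Lambda=(\log n)^C$ such that, for every connected $S\subseteq V$ with $|S|\le2L$ and all $h$ and $\tau$, the law of $\sigma_S$ under $\PP(\cdot\mid h,\tau)$ satisfies $\LS(\Lambda)$.
\end{lemma}

\begin{proof}
All edge weights lie in $[1,\tilde B]$. By (G1), $G[S]$ is a tree plus at most $C$ edges. By (P), we may give those edges weight $1$ at the cost of a constant factor.

The uniform law on $[q]$ satisfies $\LS(\alpha_0)$ for some $\alpha_0=\alpha_0(q)$ \cite[Theorem A.1]{DS96}. We show by induction on $k$ that a Potts model on a $k$-vertex tree, with such weights and with pinned outside neighbors, satisfies $\LS(\alpha_0\tilde B^{\Delta(1+\log_2k)})$. Choose a vertex whose removal leaves subtrees with at most $k/2$ vertices, and give weight $1$ to the at most $\Delta$ edges of $G$ at that vertex. The result is the product of a uniform spin and the models on the subtrees. By induction and (T), it satisfies $\LS(\alpha_0\tilde B^{\Delta\log_2k})$. Restoring the weights costs a factor $\tilde B^\Delta$, by (P). Since $|S|\le2L\le C\log n$, the lemma follows.
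\end{proof}

The next lemma transfers bounds on the probability of a single edge from $\PP$ to $\QQ$. It is used in the proofs of both propositions.

\begin{lemma}\label{lem:transfer}
Let $e$ be undeclared in $h$, let $S$ be connected with $|S|\le2L$, and let $\theta\ge0$. Suppose that $|\PP(e\in H\mid h,\tau)-s|\le\theta$ for all $\tau\in[q]^{V\setminus S}$. Then
\[
 \QQ(h)\,\big(|\QQ(e\in H\mid h)-s|-\theta\big)_+^2\le\Lambda\,\E_\PP[\Gamma_S\one_h].
\]
\end{lemma}

\begin{proof}
Let $F(a)=(|a-s|-\theta)_+^2$. If $\QQ(h,\tau)>0$, the hypothesis, Pinsker's inequality and Lemma~\ref{lem:small} give
\[
 F\big(\QQ(e\in H\mid h,\tau)\big)
 \le\KL\big(\QQ(\cdot\mid h,\tau)\,\|\,\PP(\cdot\mid h,\tau)\big)
 =\frac{\Ent_\PP(g^2\mid h,\tau)}{\E_\PP[g^2\mid h,\tau]}
 \le\Lambda\,\frac{\E_\PP[\Gamma_S\mid h,\tau]}{\E_\PP[g^2\mid h,\tau]}.
\]
Multiply by $\QQ(h,\tau)=\PP(h,\tau)\,\E_\PP[g^2\mid h,\tau]$, sum over $\tau$, and use the convexity of $F$.
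\end{proof}

\section{The shattering--escape dichotomy}\label{sec:dichotomy}

Here we prove Proposition~\ref{prop:dichotomy}. The full strength of the assumption $\beta<\beta_u$ enters only through the following classical fact, whose proof we include.

\begin{lemma}\label{lem:tree}
There is $R\ge1$ with the following property. Take the Potts model with edge weight $B$ on a rooted tree of depth at most $R$ in which every vertex has at most $d$ children. Pin the vertices of depth $R$ arbitrarily. Then the probability $z$ of any given color at the root satisfies $|\psi(z)-s|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $m_w$ be the law of $\sigma_w$ in the model on the subtree rooted at $w$, and put $\varphi_w=1+(B-1)m_w$. If $w$ is not pinned, then $m_w$ is proportional to the product of $\varphi_{w'}$ over the children $w'$ of $w$. Write $\osc f=\max f/\min f$. If $\osc m_w=t$ and $\min m_w=a$, then $1\ge(t+q-1)a$, and so
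\[
 \osc\varphi_w=1+\frac{(B-1)(t-1)a}{1+(B-1)a}\le1+\frac{(B-1)(t-1)}{t+q+B-2}=:\Phi(t).
\]
The function $\Phi$ is increasing. Hence $\osc\varphi_w\le x_i$ at depth $R-i$, where $x_0=B$ and $x_{i+1}=\Phi(x_i^d)$.

The inequality $\Phi(x^d)<x$ rearranges to $(B-1)(x^d-x)<(x-1)(x^d+q-1)$, which holds for every $x>1$ by \eqref{eq:betau}. So $x_i$ decreases to $1$. The root marginal has oscillation at most $x_{R-1}^d$, and therefore tends to the uniform law as $R\to\infty$, uniformly in the tree and the pinning. Finally, $\psi$ is continuous and $\psi(1/q)=s$.
\end{proof}

\subsection{The exploration process}

Fix orderings of $V$ and $E$. We reveal $H$ one component at a time. The process maintains a set $U$, which initially consists of the first vertex. While some untested edge meets $U$, we \emph{test} the first such edge $e$: we write $e=yv$ with $y\in U$, reveal whether $e\in H$, and if so add $v$ to $U$. When no such edge remains, $U$ is a component of $H$. We declare it \emph{finished} and restart from the first vertex outside the finished components.

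Every edge is tested exactly once. The history before a test is a pattern $h$, and the event $h$ is exactly the event that the exploration passes through this history.

For a test of $e=yv$, let $T$ be the set of vertices at distance at most $R$ from $v$ in $G-e$, and let $S\subseteq T$ be the set of those at distance less than $R$. The test is \emph{good} if $T\cap U=\emptyset$ just before the test, and \emph{bad} otherwise. The history determines $e$, $S$, and whether the test is good.

\begin{lemma}\label{lem:good}
At a good test with history $h$, we have $|\PP(e\in H\mid h,\tau)-s|\le\varepsilon$ for all $\tau\in[q]^{V\setminus S}$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge2R+1$, so $G[T]$ is a tree. It contains every edge other than $e$ that meets $S$. Delete from it the edges that $h$ declares closed, and let $T'$ be the component of $v$. All edges meeting a finished component have been tested, and those leaving it are closed. So neither $v$ nor any other vertex of $T'$ lies in a finished component. As $T'$ also avoids $U$, all its edges are untested.

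Thus, given $h$, $\tau$ and $e\notin H$, the spin $\sigma_v$ is distributed as the root spin in Lemma~\ref{lem:tree} for the tree $T'$, while $\sigma_y=\tau_y$ is fixed. Now apply \eqref{eq:edge}.
\end{proof}

\begin{lemma}\label{lem:bad}
There are constants $b\in\mathbb N$ and $\eta\in(0,1)$, depending only on $\Delta,q,\beta$, such that the following holds at any moment of the exploration, with $k=|U|$. The number of bad tests made so far in the current component is at most $b$ if $k\le L$, and at most $\delta k$ if $L\le k\le\eta n$.
\end{lemma}

\begin{proof}
The edges whose tests added a new vertex to $U$ form a spanning tree of $U$. Let $U^+$ be the set of vertices within distance $R+1$ of $U$, and extend this tree to a spanning tree $\mathcal T$ of $G[U^+]$. We have $|U^+|\le Ck$. So by (G1), if $\eta$ is small and $k\le\eta n$, at most $1+Ck/\log(n/k)$ edges of $G[U^+]$ lie outside $\mathcal T$.

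Consider a bad test of $e=yv$. Some path in $G-e$ of length at most $R$ joins $v$ to a vertex that was in $U$ before the test. That vertex is joined to $y$ by edges of $\mathcal T$ tested before $e$. Together with $e$, these two paths contain a cycle in $G[U^+]$. This cycle has an edge outside $\mathcal T$, which must be $e$ or lie on the first path. Hence $e$ is within distance $R$ of an edge of $G[U^+]$ outside $\mathcal T$. There are therefore at most $C(1+k/\log(n/k))$ bad tests. This gives both claims, after decreasing $\eta$ if necessary.
\end{proof}

\subsection{Coupling with subcritical percolation}

Let $(\xi_e)_{e\in E}$ be independent and uniform on $[0,1]$. Run the exploration, declaring the edge $e$ tested after history $h$ to be open exactly when
\[
 \xi_e\le a(h):=\QQ(e\in H\mid h).
\]
Each variable is inspected once, and the choice of the next one depends only on those already seen. So the variables are still independent and uniform when listed in order of inspection, and $H$ has its law under $\QQ$.

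The set $\omega=\{e:\xi_e\le p\}$ is Bernoulli percolation with parameter $p<1/d$. Call an edge \emph{extra} if its test is good and $p<\xi_e\le a(h)$, and let $X$ be the number of extra edges. By construction,
\begin{equation}\label{eq:three}
 \text{every edge of $H$ lies in $\omega$, or is extra, or had a bad test.}
\end{equation}

\begin{lemma}\label{lem:extra}
$\E[X]\le C\Lambda\,\cD(g)$.
\end{lemma}

\begin{proof}
Since $p=s+2\varepsilon$, we have $(a-p)_+\le\varepsilon^{-1}(|a-s|-\varepsilon)_+^2$ for every $a$. Sum over all histories $h$ whose next test is good, and write $S(h)$ for the set $S$ of that test. By Lemmas~\ref{lem:good} and~\ref{lem:transfer},
\[
 \E[X]=\sum_h\QQ(h)\,(a(h)-p)_+\le\frac\Lambda\varepsilon\,\E_\PP\Big[\sum_h\Gamma_{S(h)}\one_h\Big].
\]
A vertex belongs to $S(h)$ only if the tested edge is within distance $R$ of it, and each edge is tested once. So the sum inside the expectation is at most $C\,\Gamma_V$.
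\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
A wild edge either meets a component of $H$ with more than $L$ vertices, or has its endpoints joined in $H-e$ inside a component with at most $L$ vertices. We count the two kinds separately.

\emph{Large components.}
Let $\Omega$ be the event that, for every $L\le k\le n$, every run of at most $dk+1$ consecutive tests contains at most $(dp+\delta)k$ edges of $\omega$. For a given $k$ and a given start of the run, Hoeffding's inequality bounds the probability of failure by $e^{-\delta^2k/(2\Delta)}\le n^{-4}$. Hence $\Omega$ fails with probability at most $\Delta n^{-2}$.

Suppose that $\Omega$ holds and $\cC$ is a component with $|\cC|>L$. Put $k=\min\{|\cC|,\lfloor\eta n\rfloor\}\ge L$, and consider the tests from the start of the exploration of $\cC$ until $|U|=k$. At most $\Delta k-(k-1)=dk+1$ edges meet a connected set of size $k$, so this run has length at most $dk+1$. It contains at least $k-1$ open edges. By \eqref{eq:three} and Lemma~\ref{lem:bad}, the number of extra edges in the run is at least
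\[
 (k-1)-(dp+\delta)k-\delta k=2\delta k-1\ge\delta\eta|\cC|/2.
\]
So on $\Omega$ there are at most $CX$ wild edges of the first kind.

\emph{Cycles in small components.}
At most $\Delta LX$ edges of the second kind lie in components that contain an extra edge. Any other such edge $e$ lies on a cycle $\gamma$ of $G$ for which $\gamma-e$ is an open path in a component with at most $L$ vertices and no extra edge. By \eqref{eq:three} and Lemma~\ref{lem:bad}, at most $b+1$ edges of $\gamma$ lie outside $\omega$. The number of these edges $e$ is thus at most
\[
 Y=\sum_\gamma|\gamma|\,\one\{|\gamma\setminus\omega|\le b+1\},
\]
where the sum is over all cycles of $G$. By (G2), and because $dp<1$,
\[
 \E[Y]\le\sum_{j>\ell}jd^j\cdot j\cdot j^{b+1}p^{\,j-b-1}=o(1).
\]

Altogether $W\le CLX+Y$ on $\Omega$, and $W\le\Delta n$ always. Hence $\E_\QQ[W]\le CL\,\E[X]+o(1)$, and Lemma~\ref{lem:extra} completes the proof.
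\end{proof}

\section{Comparison with Bernoulli percolation}\label{sec:entropy}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $\PP_E$ and $\QQ_E$ be the laws of $H$ under $\PP$ and $\QQ$, and let $\pi$ be Bernoulli percolation on $E$ with parameter $s$. The chain rule for entropy gives
\begin{equation}\label{eq:chain}
 \Ent_\mu(g^2)=\E_\PP\big[\Ent_\PP(g^2\mid H)\big]+\KL(\QQ_E\,\|\,\pi)+\E_\QQ\Big[\log\frac{\pi(H)}{\PP_E(H)}\Big].
\end{equation}
We bound the three terms in order.

\emph{The spins.}
Given $H$, the spins on different components are independent, so we can apply (T). By Lemma~\ref{lem:small}, a component $\cC$ with $|\cC|\le2L$ contributes at most $\Lambda\,\E_\PP[\Gamma_\cC\mid H]$. For a larger component we use $\Ent_\rho(f)\le\E_\rho[f]\log(1/\min\rho)$. Every coloring of $\cC$ has conditional probability at least $(q\tilde B^\Delta)^{-|\cC|}$, so $\cC$ contributes at most $C|\cC|\,\E_\PP[g^2\mid H]$. A component with more than $2L$ vertices has at least $|\cC|/2$ open edges, and all of them are wild. The first term of \eqref{eq:chain} is therefore at most $\Lambda\cD(g)+C\,\E_\QQ[W]$.

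\emph{The edges.}
Let $H_{-e}$ be the pattern that records the states of all edges other than $e$. The relative entropy of $\mathrm{Ber}(a)$ with respect to $\mathrm{Ber}(s)$ is at most $(a-s)^2/(s(1-s))$. So (T) for the product measure $\pi$ gives
\[
 \KL(\QQ_E\,\|\,\pi)\le C\sum_{e\in E}\E_\QQ\Big[\big(\QQ(e\in H\mid H_{-e})-s\big)^2\Big].
\]
Whether $e$ is tame depends only on $H_{-e}$. Bounding the square by $1$, we see that the wild edges contribute at most $\E_\QQ[W]$ to the sum.

Suppose that $e=uv$ is tame, where $u$ is its first endpoint, and let $S_e$ be the component of $u$ in $H-e$. Condition on $H_{-e}$, on the spins outside $S_e$, and on $e\notin H$. All edges leaving $S_e$ are then closed, so under $\PP$ the spin $\sigma_u$ is uniform, while $\sigma_v$ is fixed. Thus $z=1/q$ in \eqref{eq:edge}, and Lemma~\ref{lem:transfer} applies with $\theta=0$. The tame edges therefore contribute at most
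\[
 \Lambda\,\E_\PP\Big[\sum_{e\text{ tame}}\Gamma_{S_e}\Big]\le2\Delta L\Lambda\,\cD(g).
\]
The inequality holds because, if $e$ is tame and $x\in S_e$, then $e$ meets the component of $x$ in $H$, and this component has at most $2L$ vertices. The second term of \eqref{eq:chain} is thus at most $CL\Lambda\cD(g)+C\,\E_\QQ[W]$.

\emph{The change of measure.}
In a ferromagnetic Potts model with no pinned spins, two spins agree with probability at least $1/q$, with equality if they lie in different components \cite[Theorem 1.16]{Gri06}. Apply \eqref{eq:edge} with $S=V$. Since $\psi$ is increasing, $\PP(e\in H\mid H_{-e})\ge s$, with equality if the endpoints of $e$ lie in different components of $H-e$.

So the ratio $\PP_E/\pi$ does not decrease when an edge is added, and it takes a single value $\lambda$ on all forests, including the empty one. If $W=0$ then $H$ is a forest. Hence, everywhere,
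\[
 \frac{\PP_E}{\pi}\ge\lambda\ge\lambda\,\pi(H\text{ is a forest})=\PP(H\text{ is a forest})\ge\PP(W=0).
\]
The third term of \eqref{eq:chain} is at most $-\log\PP(W=0)$. Adding the three bounds proves the proposition.
\end{proof}

\section{Sparsity of the random regular graph}\label{sec:graph}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We use the configuration model, in which $\Delta n$ half-edges are paired uniformly. It is simple with probability bounded away from zero, and it is uniform conditionally on being simple \cite{Bol80}. So it suffices to show that the events below have probability tending to one in this model.

Condition (G1) is trivial for $k>n/4$. Let $U$ have size $k\le n/4$, and reveal the partners of its half-edges one at a time. There are at most $\Delta k$ steps, and each lands in $U$ with conditional probability at most $k/(n-2k)\le2k/n$. Let $t\ge1$ be the least integer exceeding $8\Delta k/\log(n/k)$. The probability that some set of size $k$ spans at least $k+t$ edges is at most
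\[
 \Big(\frac{en}k\Big)^k2^{\Delta k}\Big(\frac{2k}n\Big)^{k+t}
 \le(2^{\Delta+1}e)^k\Big(\frac kn\Big)^{t/2}
 \le\big(2^{\Delta+1}e^{1-2\Delta}\big)^k\Big(\frac kn\Big)^{1/4}.
\]
Since $2^{\Delta+1}e^{1-2\Delta}<1/2$, the sum over $k$ is $O(n^{-1/4})$.

For $3\le j\le n$, the number $N_j$ of cycles of length $j$ satisfies
\[
 \E[N_j]=\frac{d^j}{2j}\prod_{i=0}^{j-1}\frac{\Delta(n-i)}{\Delta n-2i-1}\le\frac{d^j}j,
\]
because the first factor of the product is at most $2$ and the others are at most $1$. Let $m=m(n)\to\infty$ so slowly that $d^m/\log\log n\to0$. By Markov's inequality, with probability tending to one, $\sum_{3\le j\le m}N_j\le\log\log n$ and $N_j\le jd^j$ for all $j>m$. Delete one edge from each cycle of length at most $m$. This preserves (G1), and it gives (G2) as soon as $m\ge\ell$.
\end{proof}

\begin{thebibliography}{BKMP05}
\small

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
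\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BKMP05]{BKMP05}
N.~Berger, C.~Kenyon, E.~Mossel, and Y.~Peres.
Glauber dynamics on trees and hyperbolic graphs.
\emph{Probab. Theory Related Fields} 131, 2005.

\bibitem[BGG+20]{BGG20}
A.~Blanca, A.~Galanis, L.~A. Goldberg, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and K.~Yang.
Sampling in uniqueness from the Potts and random-cluster models on random regular graphs.
\emph{SIAM J. Discrete Math.} 34, 2020.

\bibitem[BG21]{BG21}
A.~Blanca and R.~Gheissari.
Random-cluster dynamics on random regular graphs in tree uniqueness.
\emph{Comm. Math. Phys.} 386, 2021.

\bibitem[BGPZ26]{BGPZ26}
A.~Blanca, R.~Gheissari, H.~Park, and X.~Zhang.
Rapid mixing of Potts Glauber dynamics throughout uniqueness.
arXiv:2610.42059, 2026.

\bibitem[Bol80]{Bol80}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
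\emph{European J. Combin.} 1, 1980.

\bibitem[CMT15]{CMT15}
P.~Caputo, G.~Menz, and P.~Tetali.
Approximate tensorization of entropy at high temperature.
\emph{Ann. Fac. Sci. Toulouse Math.} 24, 2015.

\bibitem[CGG+23]{CGG23}
A.~Coja-Oghlan, A.~Galanis, L.~A. Goldberg, J.~B. Ravelomanana, D.~\v{S}tefankovi\v{c}, and E.~Vigoda.
Metastability of the Potts ferromagnet on random regular graphs.
\emph{Comm. Math. Phys.} 401, 2023.

\bibitem[DS96]{DS96}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.} 6, 1996.

\bibitem[Gri06]{Gri06}
G.~Grimmett.
\emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[H\"ag96]{Hag96}
O.~H\"aggstr\"om.
The random-cluster model on a homogeneous tree.
\emph{Probab. Theory Related Fields} 104, 1996.

\bibitem[HS87]{HS87}
R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
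\emph{J. Stat. Phys.} 46, 1987.

\bibitem[KS13]{KS13}
M.~Krivelevich and B.~Sudakov.
The phase transition in random graphs: a simple proof.
\emph{Random Structures Algorithms} 43, 2013.

\bibitem[Lee24]{Lee24}
H.~Lee.
Parallelising Glauber dynamics.
In \emph{Proceedings of APPROX/RANDOM}, 2024.

\bibitem[LMR+24]{LMR24}
K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman, and D.~X. Wu.
Locally stationary distributions: a framework for analyzing slow-mixing Markov chains.
In \emph{Proceedings of FOCS}, 2024.

\bibitem[MS13]{MS13}
E.~Mossel and A.~Sly.
Exact thresholds for Ising--Gibbs samplers on general graphs.
\emph{Ann. Probab.} 41, 2013.

\end{thebibliography}

\end{document}
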